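# Unbounded torsion in the homology of a finite quandle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Przytycki and Yang proposed that $|X|!$ annihilates the torsion in the rack homology of every finite quandle $X$. We disprove this: there are finite quandles for which no positive integer annihilates the torsion in all degrees. We also prove that, for every finite rack, the exponent of the torsion grows at most polynomially in the degree. Every polynomial rate of growth is exceeded by some finite quandle.

## 1. Introduction

For a finite rack $X$, let $e_d(X)$ be the exponent of the torsion subgroup of the integral rack homology group $H^R_d(X)$. The order of a finite group annihilates its homology in all positive degrees, and an analogue for racks has been sought since the 1990s. The main known results are these.

- Litherland and Nelson [LN] proved that $e_d(X)$ divides $|X|^d$ when $X$ has homogeneous orbits.
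- Etingof and Graña [EG] proved, for every finite rack, that each prime dividing $e_d(X)$ divides $|\mathrm{Inn}(X)|$.
- Przytycki and Yang [PY1] proved that $e_d(X)$ divides $|X|$ for quasigroup quandles, extending work of Niebrzydowski–Przytycki and Nosaka. They also obtained bounds independent of $d$ for $m$-almost quasigroup quandles [PY2].
- Saki and Faghihi [SF] recently proved that $e_d(X)$ divides $|\mathrm{Inn}(X)|$ for every finite *connected* quandle.

The last result settles one of two conjectures in [PY1, §5, footnote 4 of the arXiv version]. The other is that $|X|!$ annihilates the torsion in the rack homology of *every* finite quandle $X$. We show that this is false, and remains false with any other number in place of $|X|!$.

**Theorem A.** *For every integer $q\ge2$ there are a finite quandle $X$ and an integer $c\ge1$ such that*
$$q^{\lfloor\log_2(d-1)\rfloor}\ \text{ divides }\ c\cdot e_d(X)\qquad\text{for all }d\ge2 .$$
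*The quandle homology of $X$ also contains torsion of unbounded order.*

The logarithm in this statement is the correct order of growth.

**Theorem B.** *For every finite rack $X$ and every $d\ge 2$,*
$$e_d(X)\ \text{ divides }\ |\mathrm{Inn}(X)|^{\,4\lceil\log_2(d-1)\rceil+7}.$$

Thus $e_d(X)$ is always bounded by a polynomial in $d$, and it can be at least a constant times $d^{\log_2q}$. The quandles in Theorem A are very large, and we do not try to find the smallest.

**Method.** Our constructions resemble two ideas in the work of Crans, Przytycki and Putyra on one-term distributive homology [CPP]. They contract a complex by inserting a first entry that the face maps transport along with the other entries. They also prescribe torsion by assembling a shelf from blocks.

In the rack complex, insertion is no longer a contraction. The insertion operators instead generate a differential graded ring (§2), and Theorem B comes from inserting them in the middle of a chain (§7). For Theorem A we use one block for each operator to prescribe relations in the homology of this ring, modulo any given integer (§5). A descent lemma makes the resulting quandle finite (§4). We then prescribe the relations of a ring whose unbounded torsion survives such an approximation (§§3 and 6).

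Unmarked tensor products are over $\mathbb Z$ and follow the Koszul sign rule. Brackets are graded commutators.

## 2. The ring of insertion homotopies

Let $G$ be a finite group and $X$ a finite right $G$-set. Suppose given elements $g_x\in G$, for $x\in X$, that generate $G$ and satisfy $g_{xg}=g^{-1}g_xg$. Then $x*y=xg_y$ is a rack operation. Every finite rack arises this way with $G=\mathrm{Inn}(X)$.

Let $R$ be the differential graded ring generated by $\mathbb ZG$ in degree $0$ and elements $h_x$ in degree $1$, with
$$h_xg=gh_{xg},\qquad \partial h_x=1-g_x .$$
This is the chain algebra of Clauwens' monoid [Cl]; see also [CFLM]. It is the tensor algebra over $\mathbb ZG$ of the bimodule $R_1$. It has a $\mathbb Z$-basis $(g;x_1,\dots,x_d)=gh_{x_1}\cdots h_{x_d}$, and the boundary of this element is
$$\sum_{i=1}^d(-1)^{i-1}\big((g;x_1,\dots,\widehat{x_i},\dots,x_d)-(gg_{x_i};x_1*x_i,\dots,x_{i-1}*x_i,x_{i+1},\dots,x_d)\big).$$
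So $\mathbb Z\otimes_{\mathbb ZG}R$ is the rack complex, up to an overall sign. Left multiplication by $h_x$ is the insertion
$$(g;x_1,\dots,x_d)\longmapsto(g;xg,x_1,\dots,x_d).$$

Write $\mathcal H=H_*(R)$, a graded ring with $\mathcal H_0=\mathbb Z$. Let $\varepsilon_d$ be the exponent of the torsion of $\mathcal H_d$. Put $N=|G|$ and $\omega=\sum_{g\in G}g$. The element $\omega h_x\omega$ depends only on the orbit of $x$.

**Lemma 2.1.**

1. $e_d(X)$ divides $N\varepsilon_d$, and $\varepsilon_d$ divides $Ne_d(X)$.
2. A cycle $z\in R_1$ represents a torsion class if and only if $\omega z\omega=0$. In that case $N^2[z]=0$.

*Proof.* We have $[\omega]=N$ in $\mathcal H_0$. Consider the projection $R\to\mathbb Z\otimes_{\mathbb ZG}R$ and the chain map $1\otimes r\mapsto\omega r$. Both composites induce multiplication by $N$ on homology, which gives (1).

For (2), we have $[\omega z\omega]=N^2[z]$. Conversely, $\omega(\partial R_2)\omega=0$ and $R_1$ is torsion-free, so $\omega z\omega=0$ whenever a nonzero multiple of $z$ is a boundary. ∎

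**Block quandles.** Let $c_1,\dots,c_m$ be a list of elements generating $G$. Put
$$X=\coprod_j\ \langle c_j\rangle\backslash G,\qquad g_{\langle c_j\rangle g}=g^{-1}c_jg .$$
Since $xg_x=x$, this is a finite quandle. We call $\langle c_j\rangle\backslash G$ the *block* of $c_j$.

**Lemma 2.2.** Let $P$ be a complex of left $\mathbb ZG$-modules. Suppose that for each $j$ we have a map $\theta_j:P\to P$ of degree $1$ that commutes with $c_j$ and satisfies $\partial\theta_j+\theta_j\partial=1-c_j$. Then $P$ is a differential graded $R$-module, with $h_{\langle c_j\rangle g}$ acting as $g^{-1}\theta_jg$.

*Proof.* The operator $g^{-1}\theta_jg$ depends only on the coset, and these operators satisfy the two defining formulas of $R$. ∎

No compatibility between the different $\theta_j$ is required.

## 3. A ring with unbounded torsion

Fix $q\ge2$. In the free ring $\mathbb Z\langle u,t\rangle$, with $u,t$ of degree $1$, put $v=u-qt$ and $x_k=ut^{k-1}v$ for $k\ge1$. Let
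$$A=\mathbb Z\langle u,t\rangle/(uv).$$

**Lemma 3.1.** For every $k\ge1$ the following hold in $A$.

1. $q^2x_k=\sum x_ix_j$, summed over $i,j\ge1$ with $i+j=k-1$.
2. If $m\in\mathbb Z$ and $mx_k=0$, then $q^{\lfloor\log_2k\rfloor}$ divides $m$.

*Proof.* (1) We have $x_1=0$, $u^2=qut$ and $vu=q(ut-tu)$. For $k\ge2$ the sum telescopes:
$$\sum x_ix_j=q\,u\,(ut^{k-2}-t^{k-2}u)\,v=q\,u^2t^{k-2}v=q^2x_k .$$

(2) We use the logarithmic energy barrier of the East model [CDG], and include its proof. A *move* changes a finite set $S\subset\{1,2,\dots\}$ by adding or deleting an element $i$ such that $i-1\in S\cup\{0\}$. Moves are reversible. Call $S$ *$J$-reachable* if it is joined to $\emptyset$ by a path of moves in which every set has at most $J$ elements.

*Claim: every $J$-reachable set lies in $[1,2^J-1]$.*

This is clear for $J=0$. Assume it for $J$, put $L=2^J$, and take a path from $\emptyset$ through sets of size at most $J+1$. Call $S\cap[1,L]$ and $S\cap(L,\infty)$ the left and right parts of $S$. Ignoring repetitions, the left parts form a path of moves, and so do the right parts shifted by $-L$.

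Suppose that a set $S$ on the path has empty left part and nonempty right part. Consider the last move, up to that point, at which the right part became nonempty. This move added $L+1$, so the left part then contained $L$. From then until $S$, the left parts have size at most $J$, and they end at $\emptyset$. Thus $L$ belongs to a $J$-reachable set, a contradiction.

It follows that all right parts have size at most $J$. By induction they lie in $[L+1,2L-1]$, which proves the claim.

Now let $J=\lfloor\log_2k\rfloor$. Number the letters of a word $w$ of length $k+1$ by $0,\dots,k$, and let $S(w)$ be the set of positive positions occupied by $u$. Define
$$\varphi(w)=q^{|S(w)|}\in\mathbb Z/q^{J+1}$$
if $w$ begins with $u$ and $S(w)$ is $J$-reachable. Otherwise put $\varphi(w)=0$.

The relations of $A_{k+1}$ are $w^+=qw$, where $w^+=w_1uuw_2$ and $w=w_1utw_2$. These two words have the same first letter, and we may assume that it is $u$. Then $S(w^+)$ is obtained from $S(w)$ by a move adding one element. If $|S(w^+)|\le J$, both sets or neither are $J$-reachable. If $|S(w^+)|>J$, then $\varphi(w^+)=0=q\varphi(w)$. In either case $\varphi$ respects the relation, so it defines a homomorphism on $A_{k+1}$.

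By the claim, $\{k\}$ is not $J$-reachable. Hence $\varphi(x_k)=-q$, which has order $q^J$. ∎

The ring $A$ was suggested by the logarithmic Nullstellensatz degree of the induction principle [BP].

## 4. Descent to a finite group

Let $D(\Gamma)$ be the unbounded derived category of left $\mathbb Z\Gamma$-modules, so that $D(1)$ is that of abelian groups. We use the standard existence of free, injective and K-projective resolutions of complexes [Sp]. We write $U/m$ for the cone of multiplication by $m$ on $U$. Its identity morphism is killed by $m$.

An object *descends* if it is isomorphic to a complex on which $\Gamma$ acts through a finite quotient. A morphism is a *ghost* if it vanishes in $D(1)$. An object has *length at most $\ell$* if it is isomorphic to a complex with an $\ell$-step filtration whose quotients have the form $\mathbb Z\Gamma\otimes W$, with $W$ a complex of abelian groups.

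By adjunction, a ghost out of $\mathbb Z\Gamma\otimes W$ is zero. Induction on $\ell$ gives the usual *ghost lemma*: a composite of $\ell$ ghosts starting at an object of length at most $\ell$ is zero.

**Proposition 4.1.** Let $\Gamma$ be a finitely generated virtually free group. Let $Q\in D(\Gamma)$ have finite length, and suppose that every $\gamma\in\Gamma$ acts on $Q$ as the identity in $D(1)$. Then $Q$ descends.

*Proof.* Throughout, $F$ denotes a free normal subgroup of finite index, with basis $f_1,\dots,f_r$.

**Step 1: morphisms of finite order descend.** Let $F$ act trivially on the complexes $U,U'$. Let $\phi:U\to U'$ be a morphism in $D(\Gamma)$ with $m\phi=0$, where $m\ge1$. We show that $\phi$ is inflated from $D(\Gamma/F')$, where $F'=F^m[F,F]$. This is a normal subgroup of finite index.

We may assume that $U$ is K-projective over $\mathbb Z[\Gamma/F]$, and hence over $\mathbb Z$. Let $Y\to\mathbb Z$ be a free $\mathbb Z\Gamma$-resolution. Then $Y\otimes U$ is a K-projective resolution of $U$ over $\mathbb Z\Gamma$. A chain map representing $\phi$ and a null-homotopy of $m\phi$ both factor through the $F$-coinvariants. We obtain
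$$\tilde\phi:Y_F\otimes U\to U',\qquad m\tilde\phi\simeq0 .$$

Since $F'$ and $F$ are free, truncation gives a morphism from the triangle $(F')^{\rm ab}[1]\to Y_{F'}\to\mathbb Z$ to the triangle $F^{\rm ab}[1]\to Y_F\to\mathbb Z$ in $D(\Gamma/F')$. The map $(F')^{\rm ab}\to F^{\rm ab}$ has image $mF^{\rm ab}$. As $F^{\rm ab}$ is torsion-free, this map is $m$ times an equivariant homomorphism. So the composite
$$(F')^{\rm ab}[1]\otimes U\to Y_{F'}\otimes U\to Y_F\otimes U\to U'$$
is zero. Therefore $Y_{F'}\otimes U\to U'$ factors through a morphism $U\to U'$ in $D(\Gamma/F')$. Precomposing with $Y\otimes U\to Y_{F'}\otimes U$ shows that its inflation is $\phi$.

This has two consequences.

- **(a)** The cone of a morphism of finite order between objects that descend also descends.
- **(b)** If $U$ descends and $U_1$ is a direct summand of $U$ whose identity has finite order, then $U_1$ descends.

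For (b), the idempotent defining $U_1$ is the inflation of a morphism $e$ over a finite quotient. Inflation is exact and preserves direct sums. So the mapping telescope of $U\xrightarrow{e}U\xrightarrow{e}\cdots$ inflates to the telescope of the idempotent, which is $U_1$ [BN, §3].

**Step 2: $Q/m$ descends for every $m\ge1$.** Let $I$ be the kernel of $\mathbb Z\Gamma\to\mathbb Z[\Gamma/F]$. It is a free left module on the elements $f_i-1$. So $I^j$ is a free left module on their $j$-fold products, and the ring $\mathbb Z\Gamma/I^j$ is free abelian of finite rank.

Represent $Q$ by a complex of injective modules. Let $\Gamma$ act on $\operatorname{Hom}_\Gamma(I^j,Q)$ through right multiplication on $I^j$. In the above bases, the restriction map
$$\operatorname{Hom}_\Gamma(I^j,Q)\to\operatorname{Hom}_\Gamma(I^{j+1},Q)$$
is a finite matrix whose entries are $0$ or $f_i-1$. By hypothesis it is a ghost.

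If $Q$ has length at most $\ell$, the surjection in the exact sequence
$$0\to U\to Q\to\operatorname{Hom}_\Gamma(I^\ell,Q)\to0,\qquad U=\operatorname{Hom}_\Gamma(\mathbb Z\Gamma/I^\ell,Q),$$
is therefore zero in $D(\Gamma)$. Thus $Q$ is a summand of $U$.

Replace $U$ by a quasi-isomorphic complex of free $\mathbb Z\Gamma/I^\ell$-modules. Then $U/m\cong U/mU$ is a complex over the finite ring $\mathbb Z\Gamma/(m,I^\ell)$, so it descends. By (b), so does $Q/m$.

**Step 3: conclusion.** Every complex $U$ of $\mathbb ZF$-modules has the standard resolution
$$0\to\bigoplus_{i=1}^r\mathbb ZF\otimes U\to\mathbb ZF\otimes U\to U\to0,$$
whose first map has components $\gamma\otimes z\mapsto\gamma f_i\otimes z-\gamma\otimes f_iz$. So every object of $D(F)$ has length at most $2$. The resolution also shows that a morphism in $D(1)$ commuting with all the $f_i$ lifts to $D(F)$.

Let $W$ be the underlying complex of $Q$, with trivial action. By hypothesis, the identity lifts to a morphism $Q\to W$ in $D(F)$. Its transfer is a morphism $Q\to W$ in $D(\Gamma)$ which equals multiplication by $k=[\Gamma:F]$ in $D(1)$. Let $C$ be its cone.

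Then $k\cdot\mathrm{id}_C$ is a ghost. Hence $k^2\,\mathrm{id}_C=0$ in $D(F)$, and by transfer $k^3\,\mathrm{id}_C=0$ in $D(\Gamma)$. With $m=k^3$, the object $C$ is thus a summand of $C/m$, which is the cone of a morphism $Q/m\to W/m$. By Step 2, (a) and (b), $C$ descends.

Finally, $Q[1]$ is the cone of the morphism $W\to C$, which has finite order. By (a), $Q$ descends. ∎

## 5. Prescribing relations with blocks

Let $V$ be a free abelian group of finite rank and $M$ a nonnegatively graded abelian group. Let $\lambda\mapsto b_\lambda$ be an additive map from $V$ to the endomorphisms of $M$ of degree $1$. Call a pair $(\mu,\nu)$ in $V$ *admissible* if it is part of a basis and
$$b_\mu^2=b_\nu^2=[b_\mu,b_\nu]=0 .$$
On $M'=\Lambda V\otimes M$, with $V$ in degree $1$, define
$$B_\lambda=(\lambda\wedge-)\otimes1+1\otimes b_\lambda .$$
Then $B_\lambda$ is additive in $\lambda$, $B_\lambda^2=1\otimes b_\lambda^2$, and $[B_\mu,B_\nu]=1\otimes[b_\mu,b_\nu]$.

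**Theorem 5.1.** Let $\mathcal T$ be a finite set of admissible pairs, and let $n\ge2$. Let $\Sigma$ be the set of all $\mu$, $\nu$ and $\mu+\nu$ with $(\mu,\nu)\in\mathcal T$. Then there are a finite block quandle, classes $a_\lambda\in\mathcal H_1$ for $\lambda\in\Sigma$, and a left $\mathcal H$-module structure on $M'\oplus M'$, such that:

1. $a_\lambda$ acts as $B_\lambda$ on each summand;
2. $a_\lambda^2\in n\mathcal H_2$;
3. $a_{\mu+\nu}-a_\mu-a_\nu\in n\mathcal H_1+\operatorname{tors}\mathcal H_1$ for every $(\mu,\nu)\in\mathcal T$.

*Proof.* We regard $M'$ as a complex with zero differential.

**Step 1: local models.** Let
$$K=\mathbb Z[g]/(g^n-1)\otimes\Lambda(h),\qquad |h|=1,\quad \partial h=1-g,$$
and put $\alpha=(1+g+\dots+g^{n-1})h$. The inclusion $\mathbb Z1\oplus\mathbb Z\alpha\to K$ is a homotopy equivalence of complexes of abelian groups.

Each $\lambda\in\Sigma$ is primitive. Write $V=\mathbb Z\lambda\oplus V_\lambda$ and put $M_\lambda=\Lambda V_\lambda\otimes M$. Every element of $M'$ is uniquely of the form $m+B_\lambda m'$ with $m,m'\in M_\lambda$, because $B_\lambda m'\equiv\lambda\wedge m'$ modulo $M_\lambda$. Define
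$$Q_\lambda=K\otimes M_\lambda,\qquad i_\lambda:M'\to Q_\lambda,\quad m+B_\lambda m'\mapsto1\otimes m+\alpha\otimes m' .$$
A cyclic group $C_\lambda=\langle g_\lambda\rangle$ of order $n$ acts on $Q_\lambda$ through $g$. The map $i_\lambda$ is a homotopy equivalence over $\mathbb Z$, and $i_\lambda B_\lambda=\alpha i_\lambda$.

For $\sigma=(\mu,\nu)\in\mathcal T$, write $V=\mathbb Z\mu\oplus\mathbb Z\nu\oplus V_\sigma$ and $M_\sigma=\Lambda V_\sigma\otimes M$. By the same triangularity, $M'$ is the direct sum of the four copies $B_\mu^kB_\nu^lM_\sigma$ of $M_\sigma$, where $k,l\in\{0,1\}$. Use subscripts $1,2$ for the two factors of $K\otimes K$, and define
$$Q_\sigma=K\otimes K\otimes M_\sigma,\qquad i_\sigma(B_\mu^kB_\nu^lm)=\alpha_1^k\alpha_2^l\otimes m .$$
The group $C_\sigma=\langle g_1,g_2\rangle\cong(\mathbb Z/n)^2$ acts on $Q_\sigma$. Again $i_\sigma$ is a homotopy equivalence over $\mathbb Z$. Admissibility gives $i_\sigma B_\mu=\alpha_1i_\sigma$ and $i_\sigma B_\nu=\alpha_2i_\sigma$.

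For $\lambda=\mu,\ \nu,\ \mu+\nu$ respectively, define a map of differential graded rings $j:K\to K\otimes K$ by
$$(g,h)\mapsto(g_1,h_1),\qquad(g,h)\mapsto(g_2,h_2),\qquad(g,h)\mapsto(g_1g_2,\ h_1+g_1h_2).$$
It gives an embedding $C_\lambda\to C_\sigma$ and an equivariant chain map
$$Q_\lambda\to Q_\sigma,\qquad z\otimes m\mapsto j(z)\,i_\sigma(m).$$
We denote these by $j$ as well. Then, over $\mathbb Z$,
$$j\,i_\lambda\simeq i_\sigma. \tag{5.1}$$
In the first two cases this is an equality. In the third, it suffices to show that $j(\alpha)$ is homologous to $\alpha_1+\alpha_2$. The chain map $K\otimes K\to\Lambda(h_1,h_2)$ setting $g_1=g_2=1$ is injective on $H_1$, and it sends both cycles to $nh_1+nh_2$.

**Step 2: gluing.** Form a graph with vertex set $\{*\}\sqcup\Sigma\sqcup\mathcal T$. It has an edge from $*$ to every other vertex, and three edges $\lambda\to\sigma$ for each $\sigma$, as above. Put $C_*=1$, $Q_*=M'$ and $i_*=\mathrm{id}$. Each edge $e:p\to p'$ carries a map $j_e:Q_p\to Q_{p'}$, namely $i_{p'}$ if $p=*$ and $j$ otherwise.

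Give the edge $e:p\to p'$ the group $C_p$, and let $\Gamma$ be the fundamental group of this graph of groups. Explicitly, $\Gamma$ is obtained from the free product of the $C_p$ by adjoining, for each edge $e:\lambda\to\sigma$, a letter $\tau_e$ with
$$\tau_e^{-1}g_\lambda\tau_e=j_e(g_\lambda).$$
Put $\tau_e=1$ for the edges leaving $*$. As the fundamental group of a finite graph of finite groups, $\Gamma$ is finitely generated and virtually free, and each $C_p$ embeds in it [Se, I.5 and II.2.6].

Let $Q$ be the cone of
$$\bigoplus_{e:p\to p'}\mathbb Z\Gamma\otimes_{\mathbb ZC_p}Q_p\longrightarrow\bigoplus_p\mathbb Z\Gamma\otimes_{\mathbb ZC_p}Q_p,\qquad
\gamma\otimes z\mapsto\gamma\otimes z-\gamma\tau_e\otimes j_e(z).$$
Filtering $K$ and $K\otimes K$ by degree shows that $Q$ has length at most $6$.

Over $\mathbb Z$, the complex $Q$ consists of one complex for each vertex of the Bass–Serre tree and one shifted complex for each edge. By (5.1), each edge complex maps to both of its endpoint complexes by homotopy equivalences. So adding an edge and its new endpoint to a subtree does not change the homology. Exhausting the tree, we see that every inclusion $Q_p\to Q$ is a $C_p$-linear quasi-isomorphism.

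Let $\iota_p:M'\to Q$ be $i_p$ followed by this inclusion. For an edge $e:p\to p'$, the cone and (5.1) give $\iota_p\simeq\tau_e\iota_{p'}$. The edges leaving $*$ show that all the $\iota_p$ are homotopic to $\iota_*$. The other edges then show that $\tau_e\iota_*\simeq\iota_*$. Also, each element of $C_p$ acts on $Q_p$ by a map homotopic to the identity. Since $\iota_*$ is a quasi-isomorphism, every element of $\Gamma$ acts on $Q$ as the identity in $D(1)$.

**Step 3: passing to a finite group.** By Proposition 4.1, $Q$ is isomorphic in $D(\Gamma)$ to a complex $P$ over a finite quotient $G_1$ of $\Gamma$. Shrinking the kernel, we may assume that all the $C_p$ embed in $G_1$. We may also take $P$ to be K-projective over $\mathbb ZG_1$, and hence over every subgroup. Identify $H_*(P)$ with $M'$ by $\iota_*$.

For $\lambda\in\Sigma$ there is then a $C_\lambda$-linear quasi-isomorphism $\rho:P\to Q_\lambda$ inducing the same map as $i_\lambda$ on homology. Composition with $\rho$ is a quasi-isomorphism
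$$\operatorname{Hom}_{C_\lambda}(P,P)\to\operatorname{Hom}_{C_\lambda}(P,Q_\lambda).$$
It sends $1-g_\lambda$ to the boundary of $h\rho$. Hence there is a $C_\lambda$-linear map $\theta_\lambda$ with
$$\partial\theta_\lambda+\theta_\lambda\partial=1-g_\lambda.$$
Changing $\theta_\lambda$ by a cycle, we may assume that $\rho\theta_\lambda-h\rho$ is a boundary.

Let $\omega_\lambda$ be the sum of the elements of $C_\lambda$. Then $\rho\,\omega_\lambda\theta_\lambda\simeq\alpha\rho$. So $\omega_\lambda\theta_\lambda$ induces $B_\lambda$ on $H_*(P)=M'$.

**Step 4: the quandle.** The conjugates of the $g_\lambda$ need not generate $G_1$, so we add further blocks. Let $G=G_1\times\langle c\rangle$, where $c$ has order $|G_1|$. Let $X$ be the block quandle on the list
$$g_\lambda\quad(\lambda\in\Sigma),\qquad gc\quad(g\in G_1).$$
This list generates $G$.

Let $K'$ be defined like $K$, with $\langle c\rangle$ in place of $\mathbb Z/n$, and put $\widetilde P=P\otimes K'$. For the block of $g_\lambda$ we use the homotopy $\theta_\lambda\otimes1$.

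Now consider $\gamma=gc$. The complex $\widetilde P$ is the cone of $1-c$ on $U=P\otimes\mathbb Z\langle c\rangle$. As a $\langle\gamma\rangle$-complex, $U$ is induced from the complex of abelian groups $P\otimes1$. Its endomorphism $g\otimes1$ is induced from $g:P\to P$, which is homotopic to the identity over $\mathbb Z$. Thus $c$ and $\gamma$ are $\langle\gamma\rangle$-linearly homotopic on $U$.

Homotopic maps have isomorphic cones, so $\widetilde P\cong\operatorname{cone}(1-\gamma)$ as a $\langle\gamma\rangle$-complex. On this cone, $1-\gamma$ has a canonical equivariant null-homotopy. We use it for the block of $\gamma$.

By Lemma 2.2, $\widetilde P$ is a differential graded $R$-module. So $\mathcal H$ acts on
$$H_*(\widetilde P)=M'\otimes H_*(K')=M'\oplus M'.$$

**Step 5: the relations.** Let $h_\lambda\in R_1$ correspond to the trivial coset in the block of $g_\lambda$. It commutes with $g_\lambda$. Put $a_\lambda=[\omega_\lambda h_\lambda]$. Assertion (1) follows from Step 3. Since $\omega_\lambda h_\lambda^2$ is a cycle and $a_\lambda^2=n[\omega_\lambda h_\lambda^2]$, we get (2).

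Let $\sigma=(\mu,\nu)\in\mathcal T$. The elements $g_\mu,g_\nu,g_{\mu+\nu}$ are conjugate to $g_1,g_2,g_1g_2\in C_\sigma$. So their blocks contain elements $x,y,z$, respectively, with $g_z=g_xg_y$. Then
$$w=h_z-h_x-g_xh_y$$
is a cycle. The cycle $\omega_{\mu+\nu}h_{\mu+\nu}-\omega_\mu h_\mu-\omega_\nu h_\nu-nw$ vanishes when multiplied by $\omega$ on both sides. Lemma 2.1(2) gives (3). ∎

## 6. Proof of Theorem A

Theorem 5.1 prescribes only commutator relations. We encode the multiplication of $A$ in commutators by means of elementary matrices, as in presentations of Steinberg groups (compare [KM]).

**The data.** Let $V$ have basis $u_{ij},t_{ij}$, where $i\ne j$ lie in $\{1,\dots,5\}$. Let $M=A^5$, the module of column vectors. For $r\in\{u,t\}$, let $b_{r_{ij}}$ be left multiplication by $re_{ij}$, where $e_{ij}$ is a matrix unit. Let $\mathcal T$ consist of the following pairs, where $r,s\in\{u,t\}$.

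- **(T1)** $(r_{ij},s_{kl})$, where $j\ne k$, $l\ne i$ and $r_{ij}\ne s_{kl}$.
- **(T2)** $(s_{jl}-s_{kl},\ s_{kl})$ and $(r_{ij}+r_{ik},\ s_{jl}-s_{kl})$, where $i,j,k,l$ are distinct.
- **(T3)** $(u_{jl}-mt_{jl},\ t_{jl})$ for $1\le m\le q$, and $(u_{ij},\ u_{jl}-qt_{jl})$, where $i,j,l$ are distinct.

Each pair is part of a basis of $V$. In each pair, both matrices square to zero and their products in both orders vanish. For the last pair this uses $uv=0$. So all the pairs are admissible.

Apply Theorem 5.1 with $n=q^4$, and let $X$ be the resulting quandle. Choose homogeneous classes $\beta_\lambda,\beta_\sigma$ with
$$a_\lambda^2=n\beta_\lambda,\qquad a_{\mu+\nu}-a_\mu-a_\nu-n\beta_\sigma\in\operatorname{tors}\mathcal H_1.$$
Let $\mathfrak b\subset\mathcal H$ be the two-sided ideal they generate. We have $B_\lambda^2=0$ and $B_{\mu+\nu}=B_\mu+B_\nu$, and $N^2$ kills $\operatorname{tors}\mathcal H_1$. Hence
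$$q^4N^2\,\mathfrak b\ \text{ acts as zero on }M'\oplus M'. \tag{6.1}$$

Let $\mathfrak t$ be the torsion ideal of $\mathcal H$, and put
$$\mathcal S=\mathcal H/(q^4\mathfrak b+\mathfrak t).$$
For $(\mu,\nu)\in\mathcal T$ we have $a_{\mu+\nu}=a_\mu+a_\nu$ in $\mathcal S$, and all three elements square to zero. Therefore $[a_\mu,a_\nu]=0$ in $\mathcal S$.

**Steinberg relations.** For nonempty words in $u,t$, define elements of $\mathcal H$ recursively by
$$E_{il}(r)=a_{r_{il}},\qquad E_{il}(rw)=[E_{ij}(r),E_{jl}(w)],$$
where $r$ is a letter and $j$ is the least index different from $i,l$. Extend $E_{il}$ linearly. We claim that in $\mathcal S$
$$[E_{ij}(w),E_{kl}(w')]=0\qquad(j\ne k,\ l\ne i), \tag{6.2}$$
$$[E_{ij}(w),E_{jl}(w')]=E_{il}(ww')\qquad(i,j,l\text{ distinct}). \tag{6.3}$$

We use induction on the length $d$ of $ww'$. For $d=2$, (6.2) follows from (T1) and $a_\lambda^2=0$. By (T1) and (T2),
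$$[E_{ij}(r)+E_{ik}(r),\ E_{jl}(s)-E_{kl}(s)]=0 .$$
The cross terms vanish by (6.2). So $[E_{ij}(r),E_{jl}(s)]$ is independent of $j$, which is (6.3).

Let $d\ge3$. For (6.2) we may assume by symmetry that $w=rw_1$ with $w_1$ nonempty. Choose an index $m\notin\{i,j,k,l\}$. By induction, $E_{ij}(w)=[E_{im}(r),E_{mj}(w_1)]$, and both entries have zero bracket with $E_{kl}(w')$. This gives (6.2).

For (6.3), fix $i,l$ and a word $z$ of length $d$. Let $\Phi(p,j)$ be the left side of (6.3) when $ww'=z$ and $w$ has length $p$. Suppose that $z=w_1w_2w_3$ with all three factors nonempty, and that $i,j,k,l$ are distinct. The Jacobi identity and (6.2) give
$$[E_{ij}(w_1),[E_{jk}(w_2),E_{kl}(w_3)]]=[[E_{ij}(w_1),E_{jk}(w_2)],E_{kl}(w_3)].$$
By induction, this says that $\Phi(p,j)=\Phi(p',k)$ whenever $p\ne p'$ and $j\ne k$. There are at least two values of $p$ and three values of $j$, so all the $\Phi(p,j)$ are equal. One of them is $E_{il}(z)$ by definition. This proves the claim.

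By (T3), we have $E_{il}(uv)=[E_{ij}(u),E_{jl}(u)-qE_{jl}(t)]=0$ in $\mathcal S$. By (6.3), each $E_{il}$ then vanishes in $\mathcal S$ on the whole ideal $(uv)$. So, with values in $\mathcal S$, it is well defined on the positive-degree part of $A$.

**The torsion classes.** Put $y_{il}^{(k)}=E_{il}(x_k)\in\mathcal H_{k+1}$. Lemma 3.1(1) and (6.3) give, for distinct $i,j,l$,
$$q^2y_{il}^{(k)}\equiv\sum_{\substack{a+b=k-1\\ a,b\ge1}}\big[y_{ij}^{(a)},y_{jl}^{(b)}\big]\pmod{q^4\mathfrak b+\mathfrak t}. \tag{6.4}$$
We deduce that
$$y_{il}^{(k)}\in q^2\mathfrak b+\mathfrak t\qquad\text{for all }k\ge1\text{ and }i\ne l. \tag{6.5}$$
Indeed, assume (6.5) for smaller $k$. Then the right side of (6.4) lies in $q^4\mathfrak b+\mathfrak t$. So $q^2\big(y_{il}^{(k)}-q^2\beta\big)$ is torsion for some $\beta\in\mathfrak b$, and hence $y_{il}^{(k)}-q^2\beta$ is torsion.

The ideals $\mathfrak b$ and $\mathfrak t$ are homogeneous. By (6.1) and (6.5), the class $q^4N^2\varepsilon_{k+1}\,y_{12}^{(k)}$ therefore acts as zero on $M'\oplus M'$.

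We can also compute this action directly. The exterior multiplications have zero bracket with each other and with all operators of the form $1\otimes f$. So, by Theorem 5.1(1) and induction, $E_{il}(w)$ acts on each copy of $M'$ as $1\otimes we_{il}$ whenever $w$ has length at least $2$. In particular, $y_{12}^{(k)}$ acts as $1\otimes x_ke_{12}$. Applying it to $1\otimes(0,1,0,0,0)^T$ gives
$$q^4N^2\varepsilon_{k+1}\,x_k=0\quad\text{in }A .$$
By Lemmas 3.1(2) and 2.1(1),
$$q^{\lfloor\log_2k\rfloor}\ \text{ divides }\ q^4N^3\,e_{k+1}(X).$$
This is the first assertion of Theorem A, with $c=q^4N^3$.

**Quandle homology.** The rack complex of a quandle splits as $C^R\cong C^Q\oplus C^D$ [LN]. In the usual grading, the degenerate complex satisfies
$$C^D\cong(C^R\otimes C^Q_{\ge1})[1]$$
as a chain complex [PP, §7]. By the Künneth theorem and induction on the degree, an integer that kills the torsion of all $H^Q_d(X)$ also kills the torsion of all $H^R_d(X)$. We have shown that no positive integer does so. ∎

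## 7. Proof of Theorem B

Take $G=\mathrm{Inn}(X)$ in §2. Let $Z=\omega R_1\omega$, a free abelian group of cycles of degree $1$. Give $R\otimes R$ and $R\otimes Z\otimes R$ their outer $R$-bimodule structures, and write $\mathsf m$ for multiplication.

Since $R$ is a tensor algebra over $\mathbb ZG$, every homogeneous $\mathbb ZG$-bimodule map from $R_1$ to a graded $R$-bimodule extends uniquely to a graded derivation vanishing on $\mathbb ZG$. Define such a derivation by
$$\Psi:R\to R\otimes Z\otimes R,\qquad\Psi(w)=\omega\otimes\omega w\omega\otimes\omega\quad(w\in R_1).$$
It is a chain map, since $\partial\Psi-\Psi\partial$ is a derivation vanishing on the generators. Let
$$\Theta(r)=r\omega\otimes\omega-\omega\otimes\omega r.$$
This is also a chain map and a derivation vanishing on $\mathbb ZG$.

**Lemma 7.1.** $N^2\Theta$ is chain homotopic to $(\mathsf m\otimes1)\Psi-(1\otimes\mathsf m)\Psi$.

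*Proof.* Choose $\eta_0\in R_1$ with $\partial\eta_0=N-\omega$. Then $\eta=\sum_gg\eta_0g^{-1}$ commutes with $G$, and $\partial\eta=N^2-N\omega$. So there is a derivation $\kappa:R\to R\otimes R$ of degree $1$, vanishing on $\mathbb ZG$, with
$$\kappa(w)=\eta w\omega\otimes\omega+\omega\otimes\omega w\eta\qquad(w\in R_1).$$
As $\omega\,\partial w=(\partial w)\,\omega=0$, we get
$$(\partial\kappa+\kappa\partial)(w)=(N^2-N\omega)w\omega\otimes\omega-\omega\otimes\omega w(N^2-N\omega).$$
This is the value of $N^2\Theta-(\mathsf m\otimes1)\Psi+(1\otimes\mathsf m)\Psi$ on $w$. Both maps are derivations vanishing on $\mathbb ZG$, so they agree everywhere. ∎

As a complex of free abelian groups, $R$ splits as $\bigoplus_{a\ge0}R^{(a)}$, where $R^{(a)}$ lies in degrees $a,a+1$ and its only homology is $\mathcal H_a$. Put $R^{(-1)}=0$.

Fix $i\ge0$, and let $\pi:R\to R$ be the projection onto $\bigoplus_{a\le i}R^{(a)}$. It is the identity in degrees at most $i$ and zero in degrees at least $i+2$. The chain map
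$$\delta:R\otimes Z\to R,\qquad\delta(r\otimes\zeta)=\pi(r)\zeta-\pi(r\zeta),$$
vanishes unless $r$ has degree $i$ or $i+1$. So it factors through the projection onto $W\otimes Z$, where
$$W=R^{(i-1)}\oplus R^{(i)}\oplus R^{(i+1)}.$$

Let $z$ be a cycle of degree $d\ge i+2$ representing a torsion class. Apply the chain map $\mathsf m(\pi\otimes1)$ to Lemma 7.1. Since $\mathsf m(\pi\otimes1)\Theta(z)=-\omega^2z$, we obtain
$$N^4[z]=[\mathsf m(\delta\otimes1)\Psi(z)].$$
Thus $N^4[z]$ is the image of a torsion class in $H_d(W\otimes Z\otimes R)$. By the Künneth theorem, this group is a direct sum of groups $\mathcal H_a\otimes\mathcal H_b$ and $\operatorname{Tor}(\mathcal H_a,\mathcal H_b)$ with
$$a\le i+1,\qquad b\le\min(d-i,\ d-1).$$
The torsion of each such summand is killed by $\operatorname{lcm}(\varepsilon_a,\varepsilon_b)$.

Put $L(d)=\operatorname{lcm}(\varepsilon_0,\dots,\varepsilon_d)$. Lemma 2.1(2) gives $L(1)\mid N^2$. Taking $i=0$ and $d=2$ gives $L(2)\mid N^6$. Taking $i=2^s$ and $2^s+2\le d\le2^{s+1}+1$ gives
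$$L(2^{s+1}+1)\ \big|\ N^4\,L(2^s+1).$$
Hence $L(2^s+1)$ divides $N^{4s+6}$ for all $s\ge0$. Take $s=\lceil\log_2(d-1)\rceil$ and apply Lemma 2.1(1). ∎

## References

[BN] M. Bökstedt and A. Neeman, *Homotopy limits in triangulated categories*, Compositio Math. 86 (1993), 209–234.

[BP] S. Buss and T. Pitassi, *Good degree bounds on Nullstellensatz refutations of the induction principle*, J. Comput. System Sci. 57 (1998), 162–171.

[CDG] F. Chung, P. Diaconis and R. Graham, *Combinatorics for the East model*, Adv. Appl. Math. 27 (2001), 192–206.

[CFLM] S. Covez, M. Farinati, V. Lebed and D. Manchon, *Bialgebraic approach to rack cohomology*, arXiv:1905.02754.

[Cl] F. J. B. J. Clauwens, *The algebra of rack and quandle cohomology*, J. Knot Theory Ramifications 20 (2011), 1487–1535.

[CPP] A. S. Crans, J. H. Przytycki and K. K. Putyra, *Torsion in one-term distributive homology*, Fund. Math. 225 (2014).

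[EG] P. Etingof and M. Graña, *On rack cohomology*, J. Pure Appl. Algebra 177 (2003), 49–59.

[KM] S. Krstić and J. McCool, *Presenting $GL_n(k\langle T\rangle)$*, J. Pure Appl. Algebra 141 (1999), 175–183.

[LN] R. A. Litherland and S. Nelson, *The Betti numbers of some finite racks*, J. Pure Appl. Algebra 178 (2003), 187–202.

[PP] J. H. Przytycki and K. K. Putyra, *The degenerate distributive complex is degenerate*, arXiv:1411.5905.

[PY1] J. H. Przytycki and S. Y. Yang, *The torsion of a finite quasigroup quandle is annihilated by its order*, J. Pure Appl. Algebra 219 (2015), 4782–4791; arXiv:1411.1727.

[PY2] J. H. Przytycki and S. Y. Yang, *Annihilation of torsion in homology of finite $m$-AQ quandles*, J. Knot Theory Ramifications 25 (2016), 1642012.

[Se] J.-P. Serre, *Trees*, Springer, 1980.

[SF] A. Saki and U. Faghihi, *The inner group order annihilates torsion in the rack homology of a finite connected quandle*, arXiv:2612.00914.

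[Sp] N. Spaltenstein, *Resolutions of unbounded complexes*, Compositio Math. 65 (1988), 121–154.
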